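\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation*}{Notation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fl}{\mathfrak l}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}

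\begin{document}
\title{On the values of the unit index in dihedral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a dihedral extension of number fields, the Brauer--Kuroda relation expresses a quotient of
$S$-class numbers through a unit index. We determine which values the index and the quotient take
when the degree is $2q$ with $q$ odd. The index satisfies an elementary divisibility, and we show that
there is no other constraint, even if the base field, the quadratic subfield, a dihedral subextension
and finitely many completions are prescribed. Nothing is assumed about class groups or roots of unity.
The formula and the divisibility hold for all dihedral groups, but the converse fails whenever the
degree is divisible by $4$. We also show that each of the five possible Galois module structures of the
units of a real dihedral field of degree $2p$ occurs over every real quadratic field.
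\end{abstract}
\tableofcontents

\section{Introduction}
Scholz \cite{Sch} showed that the class number of an $S_3$-field is determined by the class numbers
of its subfields together with a unit index. His formula is an instance of the relations of Brauer
\cite{Bra} and Kuroda \cite{Kur}. It was extended to dihedral fields of degree $2p$ by Halter-Koch
\cite{HK} and Moser \cite{Mos}, and to other base fields by Walter \cite{Wal} and Lemmermeyer
\cite{Lem05}, among others.

To state the later results, let $G=D_{2n}$ be generated by involutions $s,t$ whose product $c=st$ has
order $n\geq2$. Let $F/k$ be an extension of number fields with Galois group identified with $G$, and
let $K,L,L'$ be the fixed fields of $c,s,t$. Fix a finite set $S$ of places of $k$ that contains the
Archimedean ones. For a field $M\supseteq k$, write $S_M$ for the places above $S$, and $E_M$,
$r_S(M)$, $h_S(M)$ for the group of $S$-units, its rank and the $S$-class number. For a place $v$ of
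$k$ or of $K$, let $n_v$ be the local degree of $F/K$ above $v$. Put
\[
Q(F)=\frac{h_S(F)\,h_S(k)^2}{h_S(K)\,h_S(L)\,h_S(L')},\qquad
I(F)=[E_F:E_KE_LE_{L'}],\qquad
\nu(F)=\prod_{w\in S_K}\frac n{n_w}.
\]
Bartel proved the following formula, which allows arbitrary $k$ and $S$.

\begin{thm*}[\cite{Bar}, Theorem 1.1]
If $n=p$ is an odd prime, then $Q(F)=p^{\alpha/2}I(F)$ with
\[\alpha=2r_S(k)-r_S(K)-\frac{r_S(F)-r_S(K)}{p-1}+a-\delta.\]
Here $a$ counts the places in $S$ with decomposition group $G$, and $\delta$ is $3$ or $1$ according
to whether or not $L/k$ is generated by a $p$-th root of an $S$-unit of infinite order.
\end{thm*}

Bartel and de Smit \cite{BdS} obtained such formulae for many more groups. These formulae convert one
unknown into another. As is pointed out in the introductions of \cite{Bar} and \cite{CN}, one would
like to know which values are actually taken. Caputo and Nuccio gave bounds:

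\begin{thm*}[\cite{CN}]
Let $n=q$ be odd and let $S$ consist of the Archimedean places. Put $\beta_M=1$ if $M$ contains a
non-trivial $q$-th root of unity, and $\beta_M=0$ otherwise. Then $q^{r_S(K)+1+\beta_K}Q(F)$ and
$q^{r_S(k)+\beta_k}/Q(F)$ are integers.
\end{thm*}

Caputo \cite{Cap} has since proved bounds of this kind for arbitrary finitely generated
$D_{2q}$-modules. Less is known about existence. Mayer \cite{May} confirmed by computation Scholz's
conjecture that the index $1$ occurs for ramified extensions of real quadratic fields. Kataoka and
Ozaki \cite{KO} construct $p$-extensions whose units are prescribed up to a free summand, but there
the base field is part of the construction.

In this paper we determine the set of values for every odd $n$. We start from a closed formula that
is valid for all $n$. Let $\kappa(F)=[E_K\cap E_LE_{L'}:E_k]$, and let $\lambda(F)$ be the order of
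the torsion subgroup of $E_F/E_K$.

\begin{thm}\label{thm:formula}
For every $n\geq2$ and every $D_{2n}$-extension $F/k$ we have
\[Q(F)=\frac{\prod_{v\in S}n_v}{n^{\,r_S(K)-r_S(k)+1}}\cdot\frac{I(F)}{\kappa(F)}.\]
Moreover $\kappa(F)$ divides $\lambda(F)$, and $I(F)$ divides $\lambda(F)\nu(F)$.
\end{thm}

We claim little novelty for this. The formula evaluates the constants in \cite[Theorem U]{BdS} for
dihedral groups, and it has forerunners in \cite{Lem94,dS} for $n=2$ and in \cite{Wal,Bar,CN} for odd
$n$. The divisibility is close to the bounds of \cite{CN,Cap}. Our main result is the converse. We set
$I(K)=\kappa(K)=\nu(K)=1$.

\begin{thm}\label{thm:main}
Let $q\geq 3$ be odd and let $\tilde F/k$ be a $D_{2q}$-extension with quadratic subfield $K$. Let
$K\subseteq M\subsetneq\tilde F$, and let $\Sigma\supseteq S$ be a finite set of places of $k$.
Consider the $D_{2q}$-extensions $F/k$ that contain $M$ and satisfy
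\begin{itemize}
\item $F\otimes_kk_v\cong\tilde F\otimes_kk_v$ as $D_{2q}$-algebras for all $v\in\Sigma$;
\item $E_F/E_M$ is torsion-free.
\end{itemize}
They all have $\kappa(F)=\kappa(M)$. The values of $I(F)/I(M)$ are precisely the positive divisors of
$\nu(\tilde F)/\nu(M)$, and each is taken for infinitely many $F$.
\end{thm}

The second condition serves only to sort the extensions into finitely many families. If $K$ has no
non-trivial $q$-th root of unity, then it always holds with $M=K$. In general it holds when $M$ is the
largest subextension of $F/K$ that is unramified outside $S$ and $q$, and by Hermite's theorem there are
only finitely many such $M$ for given $K$. Thus Theorems \ref{thm:formula} and \ref{thm:main} list all
values of $I(F)$ and $Q(F)$ in terms of the invariants of these finitely many fields. In particular,
in Bartel's formula with prescribed decomposition groups, the indices that occur infinitely often are
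exactly the divisors of $\nu(F)$. Without local conditions we get the following.

\begin{cor}\label{cor:values}
Let $K/k$ be any quadratic extension and let $q\geq3$ be odd. As $F$ runs over the
$D_{2q}$-extensions of $k$ that contain $K$ and have $\lambda(F)=1$, the values of $Q(F)$ are
precisely
\[d\big/q^{\,r_S(K)-r_S(k)+1},\qquad d\text{ a positive divisor of }q^{\,r_S(K)+1},\]
and each is taken infinitely often. If $K$ has no non-trivial $q$-th root of unity, then
$\lambda(F)=1$ for all $F$.
\end{cor}

So when $\beta_K=0$, the upper bound of Caputo and Nuccio is attained, the true lower bound is
$q^{r_S(k)}$ times theirs, and there are no gaps. Theorem \ref{thm:main} is false for every even $n$
(Example \ref{ex:even}), and we do not determine the set of values in that case. For $q$ prime, the
method can prescribe the whole Galois module.

\begin{thm}\label{thm:modules}
Let $p$ be an odd prime and $\tilde F/k$ a $D_{2p}$-extension whose quadratic subfield $K$ does not
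contain $\mu_p$. Suppose that the places in $S_K$ split completely in $\tilde F$, as they do if they
are all Archimedean. Then every $\Z_p[D_{2p}]$-lattice of full rank in $E_{\tilde F}\otimes\Q_p$ is
isomorphic to $E_F\otimes\Z_p$ for infinitely many $D_{2p}$-extensions $F\supset K$ of $k$.
\end{thm}

The paper is organised as follows. In Section \ref{sec:formula} we prove Theorem \ref{thm:formula}
and, following an idea of \cite[\S5.3]{Bar}, cut the index into contributions from layers of prime
degree $p$. In Section \ref{sec:descent} we show that the contribution of a layer is given by the
action of $\Gal(K/k)$ on a subspace $B$ of $K^\times/K^{\times p}$. The dimension of $B$ is known in
advance. So we never have to exhibit a unit: it is enough to trap $B$ in a prescribed space of the
same dimension.

This is done in Section \ref{sec:selmer}. The space $B$ lies in a Selmer group, which we adjust by
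adding ramified primes. The use of Selmer groups attached to purely local data, and of ``silent''
primes, is taken from Mazur and Rubin \cite{MR}. In general the Selmer group is too big, and we cut
it down by a pairing. This is a Cassels--Tate pairing in the sense of Morgan and Smith \cite{MS}, and
a relative of the Artin pairings in \cite{KP}. Its variation with a prime is governed by a Heisenberg
extension, just as R\'edei symbols govern the $8$-rank of quadratic class groups \cite{Ste}. The key
point is that any alternating form can be added to the pairing. Section \ref{sec:main} contains the
proofs of the main results, and Section \ref{sec:examples} gives examples.

\begin{notation*}
Multiplicative groups are written additively from now on, and $A/p$ means $A/pA$. We put
$C=\langle c\rangle$, and $\sigma$ is the non-trivial automorphism of $K/k$. If $\sigma$ acts on an
abelian group $A$ of odd exponent, then $A^\pm$ are its eigenspaces. The absolute Galois group of a
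field $M$ is $\Gamma_M$, and $\partial$ is the differential on continuous cochains. A local cochain is
\emph{unramified} if it is inflated from the quotient by inertia. By \emph{reciprocity} we mean that
the local invariants of a global Brauer class sum to zero.
\end{notation*}

\section{Class number quotients and unit indices}\label{sec:formula}
We first treat all dihedral groups, by comparing units with divisors as in \cite{dS}. Then we
specialise to odd $n$.

\subsection{A formula for $D_{2n}$}
A \emph{system} $A$ is a finitely generated $G$-module $A_F$ with subgroups
$A_k\subseteq A_K,A_L,A_{L'}$ such that each $A_M$ has finite index in the invariants of $\Gal(F/M)$.
Consider the sum map
\[f_A:A_K/A_k\oplus A_L/A_k\oplus A_{L'}/A_k\longrightarrow A_F/A_k.\]
A non-trivial one-dimensional representation of $G$ is trivial on exactly one of $c,s,t$. An
irreducible two-dimensional one has no $c$-invariants, and it is the direct sum of its $s$-invariants
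and its $t$-invariants. Hence $f_A\otimes\Q$ is bijective, and the $S$-zeta functions satisfy
$\zeta_F\zeta_k^2=\zeta_K\zeta_L\zeta_{L'}$. Put $\Psi(A)=|\coker f_A|/|\ker f_A|$. This is
multiplicative in exact sequences of systems.

We shall use that $(1+s)\Z[G]+(1+t)\Z[G]$ is the kernel of the ring homomorphism $\Z[G]\to\Z$ with
$s,t\mapsto-1$. In particular it contains $c-1$ (cf.\ \cite[Lemma 3.4]{Lem05}).

\begin{lem}\label{lem:perm}
Let $D\leq G$, $d=|D\cap C|$ and $\Pi=\Z[G/D]$. Let $A$ be the system with
$A_{F^H}=(\sum_{h\in H}h)\Pi$. Then $\Psi(A)=n/d$ if $D\subseteq C$, and $\Psi(A)=1/d$ otherwise.
\end{lem}
\begin{proof}
The group $\Pi/(A_L+A_{L'})$ is $\Z$ if $D\subseteq C$ and $\Z/2$ otherwise, and the norm element of
$C$ acts on it as $n$. So $|\coker f_A|$ is $n$ or $\gcd(2,n)$, respectively.

Identify $\Pi^G$ with $\Z$. Then $A_{F^H}\cap\Pi^G=m_H\Z$, where $m_H$ is the least common multiple of
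the orders $|H\cap gDg^{-1}|$. Since $\ker f_A$ is finite, it is the kernel of
$\bigoplus_Hm_H\Z/|D|\Z\to\Z/|D|\Z$, with $H$ running over $C,\langle s\rangle,\langle t\rangle$. Its
order is therefore $|D|^2\gcd(m_H)/\prod m_H$. We have $m_C=d$. If $D\subseteq C$, then the other two
$m_H$ are $1$ and the order is $d$. If not, then both are $2$ when $n/d$ is odd, and they are $1$ and
$2$ when $n/d$ is even. Either way the order is $d\gcd(2,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Since $E_L\cap E_{L'}=E_k$, we have $|\ker f_E|=\kappa(F)$, so $\Psi(E)=I(F)/\kappa(F)$. Let $X_M$ be
the kernel of the degree map $\Z[S_M]\to\Z$. These groups form a system under the maps
$v\mapsto\sum_{w|v}[M'_w:M_v]\,w$, and the logarithmic embeddings $E_M\otimes\R\cong X_M\otimes\R$ are
compatible with inclusions.

For a finitely generated abelian group $A$, give $A\otimes\R$ the Haar measure for which the image of
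$A$ has covolume $|A_{\rm tors}|$. These measures are compatible with exact sequences, and
$f_A\otimes\R$ scales them by $\Psi(A)$. The measure coming from $X_M$ is that coming from $E_M$,
multiplied by the $S$-regulator and divided by the number of roots of unity. So the analytic class
number formula gives $Q(F)=\Psi(E)/\Psi(X)$.

The system $\Z[S_M]$ is the sum over $v\in S$ of the systems of Lemma \ref{lem:perm}, with $D$ a
decomposition group of $v$. Its quotient by $X$ is the system with $D=G$. Exactly $r_S(K)-r_S(k)$
places in $S$ split in $K$. Hence $\Psi(X)=n^{r_S(K)-r_S(k)+1}/\prod_{v\in S}n_v$, and the formula
follows.

Let $z+x+x'=0$ with $z\in E_K$, $x\in E_L$, $x'\in E_{L'}$. As $\ker f_E$ is finite, $x$ is torsion
modulo $E_K$. If $x\in E_K$, then $x,x',z$ all lie in $E_k$. So $\ker f_E$ embeds in the torsion of
$E_F/E_K$, and $\kappa(F)\mid\lambda(F)$. Finally, $(c-1)E_F\subseteq E_L+E_{L'}$, so $I(F)$ divides
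\begin{equation}\label{eq:coinv}
|(E_F/E_K)_C|=|(E_F/E_K)^C|\cdot\det\bigl(1-c\mid(E_F/E_K)\otimes\Q\bigr)
=|(E_F/E_K)^C|\cdot\nu(F).
\end{equation}
Here we used that the characteristic polynomial of $c$ is $\prod_{w\in S_K}(x^{n/n_w}-1)/(x-1)$. The
group $(E_F/E_K)^C$ is killed by $n$, so its order divides $\lambda(F)$.
\end{proof}

\subsection{Intermediate fields when $n$ is odd}
Let $n=q$ be odd. Then $K$ is the largest abelian subextension of $F/k$, so it contains all roots of
unity of $F$. For $K\subseteq M\subseteq F$ put $Y(F/M)=(E_F/E_M)_C$. This group is killed by $q$, and
$\sigma$ acts on it.

\begin{lem}\label{lem:layers}
\begin{enumerate}
\item[(i)] We have $I(F)=|Y(F/K)^-|$. Its $p$-part is the index of the largest $p$-subextension of
$F/K$.
\item[(ii)] If $E_F/E_M$ is torsion-free, then $\kappa(F)=\kappa(M)$, and $I(F)/I(M)=|Y(F/M)^-|$
divides $\nu(F)/\nu(M)$.
\item[(iii)] If $E_F/E_M$ has an element of prime order $p$, then $\mu_p\subset K$, and $F/M$ has a
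subextension of degree $p$ that is unramified outside $S$ and $p$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The images of $E_L$ and of $E_{L'}$ in $Y=Y(F/K)$ lie between $(1+\sigma)Y$ and $Y^+$, and these
coincide. For the second statement, note that the invariants and coinvariants of $E_F\otimes\Z_p$
under the prime-to-$p$ part of $C$ agree.

(ii) Elements of $\ker f_E$ are torsion, so they are represented in $E_M$. The group $(E_F/E_M)^C$ is
killed by $q$, hence zero. So $0\to Y(M/K)\to Y(F/K)\to Y(F/M)\to0$ is exact, and
$|Y(F/M)|=\nu(F)/\nu(M)$ as in (\ref{eq:coinv}).

(iii) If $u$ represents such an element, then its conjugates over $M$ differ by $p$-th roots of unity.
So $\mu_p\subset K$, and $M(u)$ is the required subextension.
\end{proof}

\section{A descent on relative units}\label{sec:descent}
From here to the end of Section \ref{sec:onelayer} we fix $K/k$, an odd prime $p$, a power $q=p^m$ and
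an integer $1\leq j\leq m$. A \emph{dihedral character} is a surjection $\chi:\Gamma_K\to\Z/q$ with
$\sigma\chi=-\chi$. It defines a $D_{2q}$-extension of $k$. Its subfield of degree $p^i$ over $K$ is
denoted by $F_i$. We put $M=F_{j-1}$, and we let $N$ be the number of places in $S_K$ that split
completely in $F_j$. Thus $\nu(F_j)/\nu(M)=p^N$. A bar over a character denotes reduction modulo $p$.

Fix a generator of $\mu_q$, and use it and its $(q/p)$-th power to identify the groups $\mu_q$ and
$\mu_p$ with $\Z/q$ and $\Fp$. Put
\[\cA=H^1(K,\mu_p)=K^\times/p,\qquad\cC=H^1(K,\Fp).\]
By restriction we regard both as subspaces of $\Hom(\Gamma_{K(\mu_p)},\Fp)$. Then $\cA^\pm$ and
$\cC^\pm$ are eigenspaces for $\Gal(K(\mu_p)/k)$, and we call them \emph{blocks}. There are three
cases:
\begin{enumerate}
\item[(a)] $\mu_p\not\subset K$, and the four blocks are distinct;
\item[(b)] $\mu_p\subset k$, and $\cC^\pm=\cA^\pm$;
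\item[(c)] $K=k(\mu_p)$, and $\cC^\pm=\cA^\mp$.
\end{enumerate}
Let $\cZ\subseteq\cC^+$ consist of the characters that factor through $\Gal(K(\mu_q)/K)$. It has
dimension at most $1$, and $\cZ\cap\cA$ is represented by roots of unity. Let
$\cX=\cA\cap\langle\bar\chi\rangle$, the kernel of $\cA\to F_j^\times/p$.

\subsection{The global descent}
Let $c\in\Gal(F_j/K)$ satisfy $\chi(c)\equiv1$, and let $\Phi$ be the $p^j$-th cyclotomic polynomial,
so that $\Phi(c)=\Nm$ is the norm from $F_j$ to $M$. Put $\cO=\Z[c]/\Phi(c)$ and $\pi=c-1$. Note that
$\pi^{2p^{j-1}}$ divides $p$ in $\cO$. On functions $f:\Z/p^j\to\bar K^\times$, let $c$ and
$g\in\Gamma_K$ act by
\[(cf)(i)=f(i+1),\qquad(gf)(i)=g\bigl(f(i-\chi(g))\bigr).\]
Let $T$ be the kernel of $\Phi(c)$. As an $\cO$-module it is $\cO\otimes\bar K^\times$. So $\pi$ is
surjective on $T$, and its kernel is the group $\mu_p$ of constant functions. The map $f\mapsto f(0)$
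identifies $T^{\Gamma_K}$ with the kernel of $\Nm$ on $F_j^\times$.

Let $\delta:T^{\Gamma_K}\to\cA$ be the connecting map for $\pi$. If $\pi u_1=u$, then $u_1(0)$ is a
$p$-th root of $(p/\pi)u$. Therefore
\begin{equation}\label{eq:delta}
\delta(u)=(p/\pi)u\quad\text{in }F_j^\times/p.
\end{equation}
Let $R$ be the kernel of $\Nm$ on $E_{F_j}$, and put $B=\delta(R)$.

\begin{lem}\label{lem:B}
The space $B$ is $\sigma$-stable and contains $\cX$, and $\bar B=B/\cX$ has dimension $N$. Suppose
that
\begin{equation}\label{eq:star}
E_{F_j}/E_M\text{ is torsion-free, and the image of }\Nm E_{F_j}\text{ in }M^\times/p
\text{ lies in that of }\cZ\cap\cA.
\end{equation}
\begin{enumerate}
\item[(i)] If $B\cap\cZ=0$, then $I(F_j)/I(M)=|\bar B^+|$.
\item[(ii)] In case {\rm(c)}, if $B^-\subseteq\cZ$, then $I(F_j)/I(M)=p^N$.
\end{enumerate}
\end{lem}
\begin{proof}
The $\cO$-module $R$ has rank $N$ and torsion $\mu_p(K)$. As $T^{\Gamma_K}/R$ is torsion-free, we have
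$B\cong R/\pi$. By (\ref{eq:delta}), $\delta$ maps $\mu_p(K)$ into $\cX$, hence onto it. So
$\bar B\cong\bar R/\pi$, where $\bar R=R/\mu_p(K)$. Since $s(p/\pi)=-c(p/\pi)s$, equation
(\ref{eq:delta}) also shows that $B$ is $\sigma$-stable and that $\bar B^\pm\cong(\bar R/\pi)^\mp$.

(i) The element $p/\pi$ is represented by $(p-\Phi(c))/(c-1)$. So for $u\in E_{F_j}$ with
$\pi u\in R$ we have
\begin{equation}\label{eq:norm}
\delta(\pi u)=-\Nm u\quad\text{in }F_j^\times/p.
\end{equation}
Any $u\in E_{F_j}$ can be changed by an element of $E_M$ so that $\Nm u$ is a root of unity with class
in $\cZ$. Then $\pi u\in R$, so this class lies in $B\cap\cZ=0$. Hence $u\in E_M+R$. Thus
$E_{F_j}/E_M\cong\bar R$, and Lemma \ref{lem:layers}(ii) applies.

(ii) Here $\cZ\subseteq\cA^-$ and $\cX\subseteq\cA^+$. By (\ref{eq:star}), $(1+s)E_{F_j}\subseteq E_M+R$.
So every class in $Y(F_j/M)^+$ is represented by an $s$-invariant $u\in R$. Then
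$\delta(u)\in\cZ+\cX$, so $(p/\pi)u\in E_K+pE_{F_j}$. Since $E_{F_j}/E_M$ is a torsion-free
$\cO$-module, $u$ is divisible by $\pi$ in it. Thus $Y(F_j/M)^+=0$, while $|Y(F_j/M)|=p^N$.
\end{proof}

\subsection{The local conditions}
Let $v$ be a place of $K$ and $\chi_v:\Gamma_{K_v}\to\Z/q$ any character. We also view local characters
as characters of $K_v^\times$, with $\psi(a)=\inv_v(\psi\cup a)$ for $\psi\in H^1(K_v,\Fp)$. Define $T$
and $\delta$ over $K_v$ as above. Define a subspace $\Xi_v\subseteq H^1(K_v,\Fp)$ and a group $\cU_v$
of Galois invariants in $T$ as follows.
\begin{itemize}
\item If $\chi_v\equiv p^i\xi\bmod p^j$, with $i<j$ and $\xi$ surjective onto $\Z/p^{j-i}$, then
$\Xi_v=\langle\bar\xi\rangle$ and $\cU_v$ consists of all invariants.
\item If $\chi_v\equiv0\bmod p^j$ and $v\in S_K$, then $\Xi_v=0$ and $\cU_v$ consists of all invariants.
\item If $\chi_v\equiv0\bmod p^j$ and $v\notin S_K$, then $\Xi_v$ is the unramified line and $\cU_v$
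consists of the invariants whose values are units.
\end{itemize}
We always have $\bar\chi_v\in\Xi_v$. Let $\Xi_v^\perp\subseteq H^1(K_v,\mu_p)$ be the annihilator of
$\Xi_v$.

Given $u_0\in\cU_v$, choose $u_1,u_2,\ldots\in T$ with $\pi u_{l+1}=u_l$. Put $z_l(g)=gu_l-u_l$ and
$x_l(g)=z_l(g)(0)$. For $l\leq2p^{j-1}$ these are killed by $p$. We call the pairs $(x_1,x_2)$ that
arise in this way \emph{admissible}. They form a group, and $x_1$ represents $\delta(u_0)$. In the
global situation, an element of $R$ gives a pair of global cochains that is admissible at every place.

\begin{lem}\label{lem:local}
\begin{enumerate}
\item[(i)] A cocycle $a$ belongs to an admissible pair $(a,x)$ if and only if its class lies in
$\Xi_v^\perp$. For such a pair, $\partial x=\bar\chi_v\cup a$.
\item[(ii)] Let $(a,x)$ be admissible. Suppose that $a=0$, or that $\bar\chi_v=0$ and
$\chi_v\not\equiv0\bmod p^j$. Then $x$ is a cocycle with class in $\Xi_v^\perp$.
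\item[(iii)] Suppose that $j\geq2$, $v\nmid p$ and $\mu_p\subset K_v$. If $\bar\chi_v\neq0$ and
$\chi_v\bmod p^{j-1}$ is unramified, then all admissible pairs are unramified.
\end{enumerate}
\end{lem}
\begin{proof}
The cocycle relation for $z_l$ gives
$\partial x_l(g,h)=g\bigl(z_l(h)(0)-z_l(h)(-\chi_v(g))\bigr)$. Suppose that
$\chi_v\equiv p^i\xi\bmod p^j$ with $i<j$, and let $1\leq r\leq p^i$. On $T[p]$ we have
$c^{p^i}-1=\pi^{p^i}$. This operator sends $z_{p^i+r}$ to $z_r$ and kills $z_r$. Hence
\begin{equation}\label{eq:dx}
\partial x_{p^i+r}=\bar\xi\cup x_r.
\end{equation}

(i) Taking $i=0$, $\xi=\chi_v$ and $r=1$ gives the formula for $\partial x$. Changing $u_1$ changes
$x_1$ by an arbitrary coboundary, so it remains to show that $\delta(\cU_v)=\Xi_v^\perp$. If
$\chi_v\equiv0\bmod p^j$, then $\cU_v/\pi$ is $K_v^\times/p$ or the units modulo $p$. It embeds in
$\Xi_v^\perp$ by (\ref{eq:delta}), and the orders agree. Otherwise
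$\delta(\cU_v)\subseteq\Xi_v^\perp$ by (\ref{eq:dx}), and the cokernel of $\delta$ is
$H^1(K_v,T)[\pi]$. By Hilbert 90, $H^1(K_v,T)$ is the cokernel of the semi-local norm $\Nm$. This is a
sum of groups of order $p$ that are permuted transitively by $c$. So $\delta(\cU_v)$ has index at most
$p$, and equality follows.

(ii) If $a=0$, then $u_1$ is invariant. It lies in $\cU_v$ because $pu_1$ does, and $x$ represents
$\delta(u_1)$. In the other case apply (\ref{eq:dx}) with $i\geq1$ and $r=2$.

(iii) Since $p^{j-1}\geq3$, inertia acts trivially on $T[\pi^3]$. So $z_3$ restricts to a
Frobenius-equivariant homomorphism on inertia. As $\mu_p\subset K_v$, its values are fixed by
Frobenius, which acts as a generator of $\langle c\rangle$. They are therefore killed by $\pi$, and
$z_2=\pi z_3$ vanishes on inertia.
\end{proof}

\section{Selmer groups and a pairing between them}\label{sec:selmer}
We now vary $\chi$ while keeping $M$ and finitely many local components fixed. Choose a finite
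$\sigma$-stable set $\Sigma_0\supseteq S_K$ of places of $K$. We require that it contain the places
above $p$ and those ramified in $F_m/k$, and that the $\Sigma_0$-class groups of $K$ and of $K(\mu_p)$
be trivial.

\begin{defn}
A prime $\fl\notin\Sigma_0$ of $K$ is \emph{auxiliary} if the prime of $k$ below it splits completely
in $M(\mu_q)$. A \emph{datum} is a finite $\sigma$-stable set $\Sigma$, consisting of $\Sigma_0$ and
auxiliary primes, together with characters $\chi'_v:K_v^\times\to\Z/q$ for $v\in\Sigma$. These must
satisfy $\chi'_{\sigma v}\circ\sigma=-\chi'_v$, and
\[\chi'_v=\chi_v\ \text{ for }v\in\Sigma_0,\qquad
\chi'_v=p^{j-1}\xi_v\text{ with }\bar\xi_v\text{ ramified}\ \text{ for }v\notin\Sigma_0.\]
A \emph{solution} of the datum is a dihedral character $\chi'\equiv\chi\bmod p^{j-1}$ with these local
components.
\end{defn}

Let $U$ be the group of $\Sigma$-units of $K$, and $\Gamma_\Sigma$ the Galois group of the maximal
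extension of $K$ unramified outside $\Sigma$. We use three standard facts.
\begin{enumerate}
\item[(F1)] Take characters of $K_v^\times$ for $v\in\Sigma$ and of the local units for
$v\notin\Sigma$, almost all zero. They come from a global character if and only if their sum vanishes
on $U$, and that character is unique. This is class field theory, as the $\Sigma$-class group is
trivial.
\item[(F2)] Every homomorphism $U\to\Z/q$ has the form
$b\mapsto\langle\rho,b\rangle=\rho(\sqrt[q]b)/\sqrt[q]b$ with $\rho\in\Gamma_{K(\mu_q)}$. Indeed
$K^\times/q$ embeds in $K(\mu_q)^\times/q$ since $q$ is odd \cite[(9.1.4)]{NSW}.
\item[(F3)] A class in $H^2(\Gamma_\Sigma,\mu_p)$ or $H^2(\Gamma_\Sigma,\Fp)$ that vanishes at all
$v\in\Sigma$ is zero. This follows from \cite[(8.3.11)]{NSW} after restriction to $K(\mu_p)$.
\end{enumerate}

Let $\rho\in\Gamma_{K(\mu_q)}$. By a \emph{prime with Frobenius} $\rho$ we mean a prime
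$\fl\notin\Sigma$, split over $k$, with a place above it whose Frobenius agrees with $\rho$ on a
sufficiently large finite Galois extension of $k$. The extension is to contain $M(\mu_q,\sqrt[q]U)$
and all cyclic extensions of $K$ of degree $p$ unramified outside $\Sigma$, and the finitely many
cochains chosen beforehand are to factor through it. Such primes exist by Chebotarev's theorem, and
they are auxiliary if $\rho\in\Gamma_{M(\mu_q)}$. We write $\omega_\fl$ for the $q$-th power residue
symbol. It maps the units at $\fl$ onto $\Z/q$, and it equals $\langle\rho,\cdot\rangle$ on $U$.

\subsection{Changing the Selmer groups}
Given a datum, let $\Xi_v$ be defined by $\chi'_v$ for $v\in\Sigma$, and let it be the unramified line
otherwise. At an auxiliary prime of $\Sigma$ we can arrange for $\Xi_v$ to be any of the $p$ ramified
lines. Put
\[\tilde V=\{a\in\cA:a_v\in\Xi_v^\perp\text{ for all }v\},\qquad
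\tilde W=\{\psi\in\cC:\psi_v\in\Xi_v\text{ for all }v\}.\]
For $j\geq2$ these groups always contain $\cX$ and $\bar\chi$, which we remove as follows. The
character $\bar\chi$ is non-trivial at some place in $\Sigma_0$. So we can fix
$g_0\in\Gamma_{K(\mu_p)}$ with $\bar\chi(g_0)=1$ that is killed by the blocks other than $\cC^-$, and
by all elements of $\cC^-$ that are locally trivial on $\Sigma_0$. For $j=1$ put $g_0=1$. Let $V$ and
$W$ consist of the elements of $\tilde V$ and $\tilde W$ that vanish at $g_0$. They are
$\sigma$-stable. For $j\geq2$ we have $\tilde V=V\oplus\cX$ and
$\tilde W=W\oplus\langle\bar\chi\rangle$.

In cases (b) and (c) we have $W\subseteq V$, because $\dim\Xi_v\leq1$ and the cup product is
alternating. Every linear form on $V+W$ is evaluation at an element of $\Gamma_{K(\mu_p)}$. If the
form vanishes on $\cZ\cap(V+W)$, then that element can be taken in $\Gamma_{M(\mu_q)}$. We say for
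short that such a form vanishes on $\cZ$.

\begin{lem}\label{lem:add}
We have $\dim V-\dim W=N$, except that the difference is $N-1$ in case {\rm(a)} with $j=1$. Add to the
datum an auxiliary prime $\fl$ with Frobenius $\rho$, together with $\sigma\fl$, and let $V',W'$ be the
new groups. For each sign $\eps$ the following hold.
\begin{enumerate}
\item[(i)] $\dim V'^\eps-\dim W'^\eps=\dim V^\eps-\dim W^\eps$.
\item[(ii)] If $\rho\neq0$ on $V^\eps$, then $W'^\eps=W^\eps\cap\ker\rho$. If $\rho\neq0$ on $W^\eps$,
then $V'^\eps=V^\eps\cap\ker\rho$.
\item[(iii)] If $\rho$ vanishes on $V^\eps$ and $W^\eps$, then both spaces grow by one dimension for
exactly one choice of $\Xi_\fl$. For the other choices they are unchanged.
\end{enumerate}
\end{lem}
\begin{proof}
By (F1), $\tilde V$ and $\tilde W$ are the two kernels of the $\sigma$-invariant pairing
\[U/p\times\bigoplus_{v\in\Sigma}\Xi_v\longrightarrow\Fp.\]
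The two factors have dimensions $|\Sigma|-1+\dim\mu_p(K)$ and $|\Sigma|-N$. Adding $\fl,\sigma\fl$
raises the dimension of each eigenspace of each factor by one. This gives the first claim and (i).

Old elements that vanish at $\rho$ are locally trivial at $\fl$ and $\sigma\fl$, so they lie in the
new groups. If $a\in V^\eps$ and $\psi\in W'^\eps$, then reciprocity gives $2\psi_\fl(a)=0$. If
$a(\rho)\neq0$, this forces $\psi_\fl$ to be unramified, and hence zero. The other half of (ii) is
symmetric.

In (iii), the form $\rho$ on $(U/p)^\eps$ kills the left kernel, so it is given by an element of
$(\bigoplus\Xi_v)^\eps$. By (F1) there is $\psi\in\cC^\eps$ that is ramified at $\fl$ and satisfies the
local conditions away from $\fl,\sigma\fl$. It is unique up to scalars and $\tilde W^\eps$. So $W^\eps$
grows precisely when $\Xi_\fl=\langle\psi_\fl\rangle$. The claim about $V^\eps$ follows from (i).
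\end{proof}

\begin{cor}\label{cor:moves}
By enlarging the datum, we can make the dimensions of $V^\pm$ and $W^\pm$ all as large as we like. If
all four are at least $2$, then we can also
\begin{enumerate}
\item[(i)] lower both $\dim W^+$ and $\dim W^-$ by one;
\item[(ii)] lower $\dim W^\eps$ by one and keep $\dim W^{-\eps}$, unless we are in case {\rm(c)} and
$V^\eps\subseteq W^{-\eps}+\cZ$.
\end{enumerate}
\end{cor}
\begin{proof}
For the first claim, apply Lemma \ref{lem:add}(iii) repeatedly with $\rho=1$. For the others we choose
a linear form $\rho$ vanishing on $\cZ$, one block at a time. For (i), take it non-zero on all four
spaces. For (ii), take it non-zero on $V^\eps$ and $W^\eps$ and zero on $W^{-\eps}$, and avoid the
line, if there is one, that makes $W^{-\eps}$ grow.
\end{proof}

\subsection{The pairing}
Fix a linear choice of cocycles representing the classes in $\cA$. Let $a\in V$ and $\psi\in W$. By
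(F3) there is a cochain $\phi$ on $\Gamma_\Sigma$ with $\partial\phi=a\cup\psi$, and we choose it
bilinearly in $(a,\psi)$. For each $v\in\Sigma$ choose an admissible pair $(a,x_v)$, and put
\begin{equation}\label{eq:P}
P(a,\psi)=\sum_{v\in\Sigma}\inv_v\bigl(x_v\cup\psi+\bar\chi'_v\cup\phi\bigr).
\end{equation}
By Lemma \ref{lem:local}(i) each bracket is a cocycle, and by Lemma \ref{lem:local}(ii) its class does
not depend on $x_v$. So $P$ is bilinear.

Let $\chi'$ be a solution, let $B$ be the space attached to it, and let $a\in B\cap V$. Take a global
pair $(a,x)$ coming from an element of $R$, and apply reciprocity to $x\cup\psi+\bar\chi'\cup\phi$.
The cochain $x$ is made from $p$-th roots of $S$-units. So this cocycle is unramified, and has
invariant $0$, at every $v\notin\Sigma$ where $\chi'$ is unramified. We obtain
\begin{equation}\label{eq:rec}
P(a,\psi)+\sum_{v\notin\Sigma,\ \chi'_v\text{ ramified}}
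\inv_v\bigl(x\cup\psi+\bar\chi'\cup\phi\bigr)=0.
\end{equation}

We shall evaluate cochains on commutators $[g,h]=ghg^{-1}h^{-1}$. Fix a lift $\tau\in\Gamma_k$ of
$\sigma$, and write $\phi^\tau(g)=\tau^{-1}\phi(\tau g\tau^{-1})$. We use $\tau$ to transport a place
above $\fl$ to one above $\sigma\fl$. Thus $\inv_{\sigma\fl}$ of a cocycle is $\inv_\fl$ of its
conjugate.

\begin{lem}\label{lem:comm}
Let $\partial\phi=\alpha_1\cup\alpha_2$, where $\alpha_i$ has sign $\eps_i$ as an element of $\cA$ or
$\cC$, and not both are taken in $\cA$. For $g,h\in\Gamma_{K(\mu_p)}$ we have
\[\phi([g,h])=\alpha_1(h)\alpha_2(g)-\alpha_1(g)\alpha_2(h),\qquad\phi(h^p)=0.\]
If $\gamma$ is a product of such commutators and $p$-th powers, then
$\phi(g\gamma)=\phi(g)+\phi(\gamma)$ and $\phi^\tau(\gamma)=\eps_1\eps_2\,\phi(\gamma)$.
\end{lem}
\begin{proof}
On $\Gamma_{K(\mu_p)}$ we have $\phi(gh)=\phi(g)+\phi(h)-\alpha_1(g)\alpha_2(h)$. As $p$ is odd, this
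gives the first three formulae. The cochain $\eps_1\eps_2\phi^\tau$ satisfies the same identity, which
gives the last.
\end{proof}

Call an alternating form on $V+W$ \emph{elementary} if it is $f(a)f'(\psi)-f'(a)f(\psi)$, where $f$ is
any linear form, and $f'$ vanishes on $\cZ$ and on all blocks but one. Every alternating form is a sum
of elementary ones. To see this, choose a basis adapted to the blocks and to $\cZ$, and recall that
$\dim\cZ\leq1$.

\begin{lem}\label{lem:gadget}
Let $j\geq2$ and let $\beta$ be an alternating form on $V+W$. There are an enlarged datum, with groups
$V',W'$ and pairing $P'$, and an isomorphism $\iota:V+W\to V'+W'$ with the following properties. It
maps $V^\pm$ onto $V'^\pm$ and $W^\pm$ onto $W'^\pm$, it is the identity on $V\cap\cZ=V'\cap\cZ$, and
\[P'(\iota a,\iota\psi)=P(a,\psi)+\beta(a,\psi)\qquad\text{for }a\in V^\pm,\ \psi\in W^\mp.\]
\end{lem}
\begin{proof}
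Since $j\geq2$, the $\bar\chi'_v$ are the components of the global character $\bar\chi$. By
reciprocity, $P$ does not depend on the choice of $\phi$. By Lemma \ref{lem:local}(ii), auxiliary
primes contribute nothing to (\ref{eq:P}). So the pairings of a datum and of an enlargement agree
wherever both are defined, and we call them all $P$. We may assume that $\beta$ is elementary, given by
$f$ and $f'$, with $f'$ supported on the block $\cD$. We add two pairs of primes. The first pair creates
new elements, and the second restores the dimensions.

\emph{The first pair.} Choose $g\in\Gamma_{K(\mu_p)}$ such that evaluation at $g$ is $-f/2$, and put
$\gamma=[g,g_0]$. By (F3), for $a\in V$ and $\psi\in W$ there are cochains $x,x'$ on $\Gamma_\Sigma$
with $\partial x=\bar\chi\cup a$ and $\partial x'=\bar\chi\cup\psi$. Lemma \ref{lem:comm} gives
\[x(\gamma)=-f(a)/2,\qquad x'(\gamma)=-f(\psi)/2.\]
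Let $\fl$ be a prime with Frobenius $\gamma$. As $\gamma$ is trivial on every abelian extension of
$K(\mu_p)$, the prime $\fl$ is auxiliary, and $V$ and $W$ are locally trivial at $\fl$ and $\sigma\fl$.

Each block contains an element that is locally trivial on $\Sigma$ and is ramified exactly at $\fl$
and $\sigma\fl$. For $\cC^\pm$ this follows from (F1). For $\cA^\pm$ it holds because, by class field
theory, a uniformiser at $\fl$ is trivial in the id\`ele class group modulo $p$-th powers and modulo
the local units outside $\Sigma$. We call these the \emph{new} elements. They vanish at $g_0$. We
normalise each new element $e$ so that $\inv_\fl(e\cup z)$ is the value of $z$ at Frobenius, for every
unramified class $z$.

Write $\cD=\cC^\eps$ if possible, and $\cD=\cA^\eps$ otherwise. Add $\fl,\sigma\fl$ to the datum, with
$\Xi_\fl$ spanned by the new element of $\cC^\eps$. Each of $V^\pm,W^\pm$ either stays the same or
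gains the new element of its block. By Lemma \ref{lem:add}(i), spaces of the same sign behave alike,
and those of sign $\eps$ grow. From now on $e$ is the new element of $\cD$. We claim that
\begin{equation}\label{eq:three}
P(a,e)=-f(a),\qquad P(e,\psi)=f(\psi),\qquad P(e,e)=0
\end{equation}
for $a\in V$ and $\psi\in W$, whenever the first argument lies in $\cA^\pm$ and the second in
$\cC^\mp$.

For the first formula, subtract from (\ref{eq:P}) the invariants of the global cocycle
$x\cup e+\bar\chi\cup\phi$. This gives $P(a,e)=\sum_v\inv_v((x_v-x)\cup e)$. The terms with
$v\in\Sigma$ vanish. At $\fl$ we may take $x_v=0$, and the term is $x(\gamma)$. The term at $\sigma\fl$
is the same by Lemma \ref{lem:comm}, because the signs of $\bar\chi$, $a$ and $e$ have product $1$.

For the second, let $\partial\phi=e\cup\psi$. The pointwise product satisfies
$\partial(\psi e)=-\psi\cup e-e\cup\psi$. So $x'\cup e-\bar\chi\cup(\phi+\psi e)$ is a global cocycle.
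Adding its invariants to (\ref{eq:P}) gives
\[P(e,\psi)=\sum_v\inv_v\bigl(x_v\cup\psi+x'\cup e-\bar\chi\cup(\psi e)\bigr).\]
At $v\in\Sigma$ we have $e=\partial\zeta$ for some $\zeta\in\mu_p$, and we may take the admissible pair
given by $u_2(i)=i\zeta$. Over $K_v(\mu_p)$ the bracket then becomes $-(\bar\chi\cup\psi)\zeta$, which
is a coboundary. So these terms vanish. At $\fl$, and likewise at $\sigma\fl$, the term is
$\inv_\fl(x'\cup e)=-x'(\gamma)$.

The third formula arises only in case (c). There we may take $\phi=-e^2/2$, and every term of
(\ref{eq:P}) vanishes. This proves (\ref{eq:three}).

\emph{The second pair.} Take $\rho\in\Gamma_{M(\mu_q)}$ that induces $f'$ on $V+W$ and takes the value
$1$ on the new elements that were gained. Add a prime with Frobenius $\rho$ and its conjugate. By Lemma
\ref{lem:add}(ii), each space that had grown is replaced by the kernel of $\rho$ on it. If the spaces of
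sign $-\eps$ had not grown, then we are not in case (c), so $\rho$ vanishes on them. We then choose
the local line so that they do not change. Now $\iota(z)=z-f'(z)e$ is an isomorphism of the required
kind, and (\ref{eq:three}) gives
$P(\iota a,\iota\psi)=P(a,\psi)+f(a)f'(\psi)-f'(a)f(\psi)$. Finally $V\cap\cZ=V'\cap\cZ$, since $\cZ$
is locally trivial at auxiliary primes.
\end{proof}

\subsection{From local data to global characters}
\begin{prop}\label{prop:global}
Take a datum for which $V^\pm,W^\pm$ all have dimension at least $2$. There are subspaces
$V_*^\pm\subseteq V^\pm$ and $W_*^\pm\subseteq W^\pm$, with sums $V_*$ and $W_*$, and a bilinear form
$P_*$ on $V_*\times W_*$, such that the following hold.
\begin{enumerate}
\item[(i)] If $j\geq2$, then $V_*=V$ and $W_*=W$. If $j=1$, then the four subspaces are cut out by one
linear form. It is zero on those of $V^\pm,W^\pm$ that lie in $\cA^-$, and non-zero on the others. In
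all cases $\dim V_*-\dim W_*=N$.
\item[(ii)] For every alternating form $\beta$ on $V_*+W_*$ there are a solution $\chi'$, with
associated space $B$, and a $\sigma$-stable subspace $B_*\subseteq V_*$ such that
\[\dim B_*^\pm=\dim\bar B^\pm,\qquad B_*\cap\cZ=B\cap\cZ,\qquad(P_*+\beta)(B_*^\pm,W_*^\mp)=0.\]
\end{enumerate}
\end{prop}
\begin{proof}
The dimension formula follows from the rest of (i) and Lemma \ref{lem:add}.

\emph{Suppose that $j\geq2$}, and put $P_*=P$. By Lemma \ref{lem:gadget} we may assume that $\beta=0$.
Choose characters $\eta_v$ for $v\in\Sigma$, with $\eta_{\sigma v}\circ\sigma=-\eta_v$, such that
$\chi'_v=\chi_v+p^{j-1}\eta_v$. This is possible because, at an auxiliary prime, $K_v^\times/q$ is
free over $\Z/q$ and $\chi_v\equiv0\bmod p^{j-1}$. By (F2) there is $\rho$ with
$\langle\rho,\cdot\rangle=-\frac12\sum\eta_v$ on $U$. The character $\bar\chi$ is non-zero on
$\Gamma_{K(\mu_q)}$ and $p\geq3$. So we can write $\rho=\rho_1\rho_2$ in this group with
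$\bar\chi(\rho_i)\neq0$.

Take primes $\fl_1,\fl_2$ with Frobenius $\rho_1,\rho_2$, lying over distinct primes of $k$. By (F1),
the characters $\eta_v$, $\omega_{\fl_i}$ and $-\omega_{\fl_i}\circ\sigma$ come from a global $\eta$
with $\sigma\eta=-\eta$. Then $\chi'=\chi+p^{j-1}\eta$ is a solution. At the four new primes, $\Xi_v$
is still the unramified line, and their terms in (\ref{eq:rec}) vanish by Lemma \ref{lem:local}(iii).
Hence $B\subseteq V\oplus\cX$, and $B_*=B\cap V$ has the required properties.

\emph{Suppose that $j=1$.} By (F2) there is $\rho_0\in\Gamma_{K(\mu_q)}$ with
\begin{equation}\label{eq:rho}
\langle\rho_0,b\rangle=-\tfrac12\sum_{v\in\Sigma}\chi'_v(b)\qquad\text{for }b\in(U/q)^-.
\end{equation}
It vanishes on $V^-$, because $\bar\chi'_v\in\Xi_v$. Condition (\ref{eq:rho}) only concerns the
quotient $\Hom((U/q)^-,\mu_q)$ of $\Gamma_{K(\mu_q)}$. Under the prime-to-$p$ part of
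$\Gal(K(\mu_q)/k)$, the $\Fp$-valued characters of this quotient transform like $\cA^-$. So on the
other blocks we may prescribe $\rho_0$ freely, subject to its vanishing on $\cZ$. We choose it as in
(i), and this defines $V_*$ and $W_*$. Put
\[P_*(a,\psi)=P(a,\psi)+\phi(\rho_0)-\phi^\tau(\rho_0).\]

Let $h\in\Gamma_{K(\mu_q)}$, and let $g\in\Gamma_{K(\mu_p)}$ act on $\mu_q$ by the integer
$r\equiv1\bmod p$. Then $[g,h]h^{1-r}$ acts trivially on $K(\mu_q,\sqrt[q]U)$. Extend $\beta$ to $V+W$
and write it as a sum of elementary forms. By Lemma \ref{lem:comm}, some product $\gamma$ of such
elements satisfies $2\phi(\gamma)=\beta(a,\psi)$ for all $a$ and $\psi$. Let $\fl$ be a prime with
Frobenius $\rho=\rho_0\gamma$. By (\ref{eq:rho}) and (F1), the characters $\chi'_v$, $\omega_\fl$ and
$-\omega_\fl\circ\sigma$ come from a global character $\chi'$. It is totally ramified at $\fl$, and it
is a solution.

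We show that $B\subseteq V_*\oplus\cX$, where $\cX$ now refers to $\chi'$. Let $a\in B^\eps$. It
satisfies the conditions that define $V$ away from $\fl$ and $\sigma\fl$. If $\rho\neq0$ on $W^\eps$,
then reciprocity shows that $a$ is unramified at $\fl$. Otherwise $\cC^\eps=\cA^-$, so that
$\bar\chi'\in\cC^-=\cA^\eps$, and we make $a$ unramified at $\fl$ by subtracting an element of $\cX$.
Now $a\in V^\eps$, and the local condition at $\fl$ says that $a(\rho)=\bar\chi'_\fl(a)=0$. So
$a\in V_*$.

Put $B_*=B\cap V_*$. Then $B=B_*\oplus\cX$, and $B\cap\cZ\subseteq B_*$ because $\cZ$ is unramified at
$\fl$. Let $a\in B_*^\pm$ and $\psi\in W_*^\mp$. As $\psi$ is locally trivial at $\fl$ and $\sigma\fl$,
the terms of (\ref{eq:rec}) at these primes are $\phi(\rho)$ and $-\phi^\tau(\rho)$. By Lemma
\ref{lem:comm}, (\ref{eq:rec}) therefore reads $P_*(a,\psi)+2\phi(\gamma)=0$.
\end{proof}

\section{Values of the unit index -- main results}\label{sec:main}
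It remains to choose the dimensions and the form $\beta$, and then to put the layers together.

\subsection{One layer}\label{sec:onelayer}
In the notation of Proposition \ref{prop:global}, put $b^\eps=\dim V_*^\eps-\dim W_*^{-\eps}$, so that
$b^++b^-=N$. Let
\[\Theta^\eps:V_*^\eps\longrightarrow\Hom(W_*^{-\eps},\Fp)\]
be the map given by $P_*+\beta$. Its kernel contains $B_*^\eps$.

\begin{lem}\label{lem:linalg}
Assume that $\dim W_*^\pm\geq2$.
\begin{enumerate}
\item[(i)] Suppose that $b^\pm\geq0$. In case {\rm(c)}, suppose also that $b^-\geq1$ and that
$\dim W_*^-$ is even. Then for some $\beta$ both maps $\Theta^\pm$ are surjective, and their kernels
meet $\cZ$ trivially.
\item[(ii)] In case {\rm(c)}, suppose that $V_*^-\subseteq W_*^++\cZ$ and that $\dim W_*^+$ is even.
Then $\ker\Theta^-\subseteq\cZ$ for some $\beta$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (a) we have $V_*\cap W_*=V_*\cap\cZ=0$, so the maps $\Theta^\pm$ can be chosen at will. In the
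other cases $W_*\subseteq V_*$. Choose a maximal linearly independent family
$w_1,w_1',\ldots,w_l,w_l'$ in $W_*$, subject to the following rule. In case (b), $w_i\in W_*^+$ and
$w_i'\in W_*^-$. In case (c), $w_i$ and $w_i'$ lie in the same block. We arrange that its span $W_0$
contains $\cZ\cap W_*$.

Put $\beta(w_i,w_i')=t_i$, and let $\beta$ vanish on pairs with different indices. Consider the form on
$W_0\times W_0$ that equals $P_*+\beta$ on $\cA^\pm\times\cC^\mp$ and is zero on
$\cA^\pm\times\cC^\pm$. Its determinant has degree at most $2$ in each $t_i$, and the coefficient of
$\prod t_i^2$ is $1$. As $p\geq3$, it is non-zero for some $t_i\in\Fp$. Then $\Theta^\eps$ is injective
on $W_0\cap\cA^\eps$.

Let $X$ be a $\sigma$-stable complement to $W_*$ in $V_*$, containing $\cZ\cap V_*$ if that space is
not in $W_0$. We are still free to prescribe $\Theta^\eps$ on $X^\eps$. The codimension of
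$\Theta^\eps(W_0\cap\cA^\eps)$ is at most $\dim X^\eps$. Indeed, in case (b) it is
$\max(0,\dim W_*^{-\eps}-\dim W_*^\eps)$, while $\dim X^\eps=b^\eps+\dim W_*^{-\eps}-\dim W_*^\eps$.
In case (c) it is $0$ or $1$ according to the parity of $\dim W_*^{-\eps}$, while
$\dim X^\eps=b^\eps$. So under the hypotheses of (i) we can make $\Theta^\eps$ surjective, and also
injective on $\cZ\cap X^\eps$. In (ii) we have $W_*^+\subseteq W_0$ and $X^-\subseteq\cZ$, and we let
$\Theta^-$ vanish on $X^-$.
\end{proof}

\begin{prop}\label{prop:layer}
Let $0\leq y\leq N$. There is a dihedral character $\chi'\equiv\chi\bmod p^{j-1}$, with the same
components as $\chi$ on $\Sigma_0$, whose $j$-th layer $F_j'/M$ is ramified at a prime outside
$\Sigma_0$ and satisfies $I(F_j')=p^yI(M)$.
\end{prop}
\begin{proof}
The kernel of $M^\times/p\to M(\mu_q)^\times/p$ is the image of $\cZ\cap\cA$. For each class in
$E_M/p$ outside this kernel, Chebotarev's theorem gives a prime of $M$, lying above an auxiliary prime,
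at which the class is locally non-trivial. Start with a datum that contains these auxiliary primes, and
at least one. For any solution, $F_j'/M$ is tamely ramified above them, so norms of $S$-units are local
$p$-th powers there. Together with Lemma \ref{lem:layers}(iii), this shows that (\ref{eq:star}) holds
for every solution of this datum or of an enlargement.

Make the four dimensions very large by Corollary \ref{cor:moves}. Operation (i) of that corollary
preserves $b^\pm$. Operation (ii) lowers $b^\eps$ by one and raises $b^{-\eps}$ by one. If we repeat it
for one sign $\eps$ and keep $b^\eps\geq0$, then all four dimensions stay large. Indeed,
$\dim W^{-\eps}$ does not change, and neither do the differences $\dim V^\pm-\dim W^\pm$. In case (c)
we have $b^\eps=\dim V^\eps/W^{-\eps}$ and $\cZ\subseteq\cA^-$. So there we can lower $b^+$ whenever
$b^+\geq1$, and $b^-$ whenever $b^-\geq2$.

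Suppose first that we are not in case (c) with $y=N$. Then we can reach $b^+=y$ and $b^-=N-y$, and we
can make $\dim W_*^-$ even by operation (i). Take $\beta$ from Lemma \ref{lem:linalg}(i), and $\chi'$
from Proposition \ref{prop:global}. Then $\dim\bar B^\pm\leq b^\pm$ and $B\cap\cZ=0$. As
$\dim\bar B=N$, both inequalities are equalities, and Lemma \ref{lem:B}(i) gives the result.

In case (c) with $y=N$, lower $b^-$ until $V^-\subseteq W^++\cZ$. If necessary, apply operation (i)
to make $\dim W^+$ even. This preserves the inclusion, since it cuts $V^-$ and $W^+$ by a form that
vanishes on $\cZ$. Here $V_*^-=V^-$ and $W_*^+=W^+$. Lemma \ref{lem:linalg}(ii) and Proposition
\ref{prop:global} give a solution with $B_*^-\subseteq\cZ$. Then $\dim B^-=\dim(B\cap\cZ)$, so
$B^-\subseteq\cZ$, and Lemma \ref{lem:B}(ii) applies.
\end{proof}

\subsection{Extensions of degree $2q$ for any odd $q$}
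\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:layers}(ii), $\kappa(F)=\kappa(M)$ and $I(F)/I(M)$ divides $\nu(\tilde F)/\nu(M)$.
Conversely, let $d$ be such a divisor. Fix a prime $p\mid q$. Let $p^m$ and $p^{m_0}$ be the $p$-parts
of $q$ and of $[M:K]$, and let $\chi$ be the character of the largest $p$-subextension of
$\tilde F/K$. Write $N_j$ for the number $N$ of its $j$-th layer. The exponent of $p$ in
$\nu(\tilde F)/\nu(M)$ is $\sum_{j>m_0}N_j$. So the exponent of $p$ in $d$ can be written as
$\sum_{j>m_0}y_j$ with $0\leq y_j\leq N_j$.

Apply Proposition \ref{prop:layer} for $j=m_0+1,\ldots,m$ in turn, with $y=y_j$. Each time, let
$\Sigma_0$ contain the places above $\Sigma$ and those ramified in $\tilde F$. No step changes the
lower layers or the numbers $N_j$. Let $F$ be the compositum of the resulting fields over all $p$. It
is a $D_{2q}$-extension that contains $M$. Its character agrees with that of $\tilde F$ at the places
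of $K$ above $\Sigma$. As $q$ is odd, restriction from $k_v$ to $K_w$ is injective on cohomology with
coefficients in $C$, so the local $D_{2q}$-algebras agree. By Lemma \ref{lem:layers}(iii) and (i),
$E_F/E_M$ is torsion-free and $I(F)=d\,I(M)$. Finally, $F$ is ramified outside $\Sigma$, and $\Sigma$
can be enlarged at will. So there are infinitely many such $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:values}]
If $\lambda(F)=1$, then Theorem \ref{thm:formula} shows that
$q^{r_S(K)-r_S(k)+1}Q(F)=I(F)\prod_{v\in S}n_v$, and that this divides
$\nu(F)\prod_{w\in S_K}n_w=q^{r_S(K)+1}$. For the converse, let $\fl\notin S_K$ be a prime split over
$k$. By the Grunwald--Wang theorem there is a character $\psi:\Gamma_K\to\Z/q$ that is surjective at
$\fl$ and trivial at $\sigma\fl$ and on $S_K$. Then $\psi-\sigma\psi$ defines a $D_{2q}$-extension
$\tilde F$ in which $S_K$ splits completely. Apply Theorem \ref{thm:main} with $M=K$. The last
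assertion is Lemma \ref{lem:layers}(iii).
\end{proof}

\subsection{Galois module structure for $D_{2p}$}
\begin{proof}[Proof of Theorem \ref{thm:modules}]
There are six indecomposable $\Z_p[D_{2p}]$-lattices (\cite{Lee}; see also \cite[\S4]{Bar}). Two have
rank $1$, one for each sign. Two are free of rank $1$ over $\cO\otimes\Z_p$, and they are distinguished
by the sign of their quotient by $\pi$. The last two, $\Pi^\pm$, are induced from the characters of
$\langle s\rangle$. For a lattice $\Lambda$, let $R$ be the kernel of $\Nm$, and put
\[n^\pm(\Lambda)=\dim(\Nm\Lambda/p\Lambda^C)^\pm,\qquad b^\pm(\Lambda)=\dim(R/\pi)^\mp.\]
Then $\Pi^\pm$ has multiplicity $n^\pm$ in $\Lambda$. The lattices of rank $p-1$ have multiplicities
$b^\pm-n^\pm$, and those of rank $1$ have multiplicities $\dim(\Lambda^C/p)^\pm-n^\pm$. So $\Lambda$ is
determined by $\Lambda\otimes\Q_p$ and these four numbers. For $\Lambda$ as in the theorem we have
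$b^++b^-=N=|S_K|$ and $n^\pm\leq\min(b^\pm,\dim(E_K/p)^\pm)$.

For $E_F\otimes\Z_p$ the invariants are $\dim(B\cap E_K/p)^\pm$ and $\dim B^\pm$. Indeed, norms of
units lie in $B$ by (\ref{eq:norm}). Conversely, if $(p/\pi)u=u_0+pu_1$ with $u\in R$ and $u_0\in E_K$,
then taking norms gives $u_0=-\Nm u_1$.

We now repeat the proof of Proposition \ref{prop:layer} in case (a), with $q=p$ and $j=1$, so that
$\cZ=0$. For $j=1$ the character $\chi$ enters only through its components on $\Sigma_0$, and we take
these to be zero. Then $E_K/p\subseteq V$ for the datum without auxiliary primes. Choose a
$\sigma$-stable $E'\subseteq E_K/p$ with $\dim E'^\pm=n^\pm(\Lambda)$. Begin with auxiliary primes at
which $E'$ is locally trivial and which detect every element of $E_K/p$ outside $E'$. Then
$V\cap E_K/p=E'$.

In Corollary \ref{cor:moves} and Proposition \ref{prop:global}, require in addition that all the forms
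$\rho$ and $\rho_0$ vanish on $E'$. This is possible as long as $\dim V^\pm>\dim E'$. We reach
$b^\pm=b^\pm(\Lambda)$ with $V_*\cap E_K/p=E'$. The maps $\Theta^\pm$ can be chosen at will, and we
take them surjective and zero on $E'^\pm$. Here $B=B_*$, so counting dimensions gives
$B^\pm=\ker\Theta^\pm$. Hence $B\cap E_K/p=E'$, and $E_F\otimes\Z_p\cong\Lambda$. Enlarging $\Sigma_0$
gives infinitely many $F$.
\end{proof}

\section{Examples}\label{sec:examples}
We first spell out the results over small base fields. Then we show that neither of the restrictions in
Theorem \ref{thm:main} can be dropped.

\begin{ex}
Let $k=\Q$ and $S=\{\infty\}$, and let $K$ be any quadratic field. Then $\lambda(F)=1$ for all odd $q$.
For imaginary $K$ this holds because $E_K$ is the whole torsion subgroup of $E_F$. By Corollary
\ref{cor:values}, the quotient $h(F)/(h(K)h(L)^2)$ takes exactly the values $1/d$, where $d\mid q$ if
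$K$ is imaginary and $d\mid q^2$ if $K$ is real. In particular, the ramified extensions of index $1$
that Scholz asked for (see \cite{May}) exist over every real quadratic field and in every odd degree.

For $q=p$ and $K$ real, the units modulo torsion lie in one of five genera (\cite{Mos}, \cite[\S6]{Bar}),
and these are distinguished over $\Z_p$. By Theorem \ref{thm:modules}, each of the five occurs
infinitely often for every $p$ and every $K$. The same holds for the five structures listed in
\cite[\S6]{Bar} for $k$ real quadratic and $K$ totally complex, provided that $\mu_p\not\subset K$.
\end{ex}

\begin{ex}
If $E_F/E_K$ has torsion, then $I(F)$ need not divide $\nu(F)$. Let $\mu_p\subset k$ and $q=p$, and
take the field $F$ constructed in Proposition \ref{prop:layer} with $y=0$. Then $R/\pi$ has dimension
$N+1$, and $\sigma$ acts trivially on it. Enlarge $S$ by places that do not split in $F/K$, until it
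contains all places ramified in $F/K$ and $h_S(K)=1$. This changes neither $R$ nor $\nu(F)=p^N$. By
Hilbert 90, $\pi$ now maps $E_F/E_K$ isomorphically onto $R$. On coinvariants it reverses signs, so
$I(F)=p^{N+1}$.
\end{ex}

\begin{ex}\label{ex:even}
Let $n$ be even, and suppose that $\lambda(F)=1$ and $I(F)=\nu(F)$. By (\ref{eq:coinv}), every
$x\in E_L$ can be written as $(c-1)u$ in $E_F/E_K$. We have $s(c-1)=-(c-1)t$, and $c-1$ is injective
on $E_F/E_K$. It follows that $tu=-u$ and $x=-(1+s)u$ in this quotient. Thus $E_L=E_k+(1+s)E_F$, and
\[|\hat H^0(\langle s\rangle,E_F)|\leq|E_k/2|=2^{|S|}.\]
Suppose that $l$ places in $S$ have $\langle s\rangle$ as a decomposition group. The centraliser of $s$
has order $4$, so each of them lies below two places of $L$ that do not split in $F$. Hence the
Herbrand quotient of $E_F$ under $\langle s\rangle$ is at least $2^{2l-1}$, and so $2l\leq|S|+1$.

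For any $D_{2n}$-extension $\tilde F/k$, Chebotarev's theorem provides a set $S$ that violates this
inequality. No extension with $\lambda=1$ that is locally isomorphic to $\tilde F$ on $S$ can then have
index $\nu(\tilde F)$. So Theorem \ref{thm:main} holds for $D_{2n}$ if and only if $n$ is odd.
\end{ex}

\end{document}
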